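\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}

\title{A Classification of Variational Formulas on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Criens, Hartmann and Kupper represented the $L^p$-norm of a Wiener functional, $p\ge1$, as the value of a control problem of the form
\[
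\sup_a\E\Big[G\Big(\varphi\Big(W+\int_0^\cdot a_t\,dt\Big),\int_0^T\|a_t\|^2\,dt\Big)\Big].
\]
Among all $C^2$ functions $G$ with $G_x>0>G_r$, we determine those for which this value depends only on the law of $\varphi(W)$. The criterion consists of a differential equation and a non-explosion condition. When it is met, the value is an explicit generalized mean of $\varphi(W)$, for every universally measurable $\varphi$ and with controls adapted to $W$. In particular, the $L^p$-formula extends to all real exponents without integrability assumptions, and it belongs to an infinite-dimensional family of exact formulas. We also compute, for every measurable set of paths, the largest probability of reaching it with a given amount of energy.
\end{abstract}

\maketitle

\section{Introduction}

Some nonlinear means of a Brownian functional are values of control problems in which the path is shifted by a drift and the drift is charged for its energy. The Bou\'e--Dupuis formula treats the exponential mean, and a recent theorem of Criens, Hartmann and Kupper treats $L^p$-norms with $p\ge1$. We extend the latter theorem to all real $p$, as part of a classification of formulas of this kind.

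Let $X$ be the coordinate process on $\Omega:=C([0,T];\bR^d)$ under the Wiener measure $\W$. Let $\A$ be the set of progressively measurable drifts with almost surely finite energy, and write
\[
X^a:=X+\int_0^\cdot a_t\,dt,\qquad R^a_t:=\int_0^t\|a_s\|^2\,ds .
\]
By \cite[Theorem~2.1]{CHK}, every universally measurable $\varphi\colon\Omega\to[0,\infty]$ satisfies
\begin{equation}\label{eq-CHK}
\|\varphi\|_p=\sup_{a\in\A}\E\Big[e^{-R^a_T/2}\,\varphi\big(X^{\sqrt{p-1}\,a}\big)\Big],\qquad p\ge1 .
\end{equation}
For $p>1$, after rescaling the control, the right-hand side is the case $G(x,r)=xe^{-r/(2(p-1))}$ of
\[
\cE_G(\varphi):=\sup_a\E\big[G(\varphi(X^a),R^a_T)\big].
\]
The case $G(x,r)=x-r/2$ is the problem of Bou\'e and Dupuis \cite{BD} and Borell \cite{Bo}.

Our main result, Theorem~\ref{thm-main}, concerns an arbitrary $C^2$ function $G$ with $G_x>0>G_r$, with no growth condition. It states that $\cE_G$ is law invariant if and only if
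\[
A:=\frac{G_{xx}}{G_x}-\frac{G_x}{2G_r}\quad\text{does not depend on }r
\]
and a non-explosion condition holds. In that case, with $\Psi''=A\Psi'$ and $\Psi'>0$,
\[
\cE_G(\varphi)=G\big(\Psi^{-1}(\E[\Psi(\varphi)]),0\big)
\]
for all universally measurable $\varphi$. This contains \eqref{eq-CHK} and completes it by
\begin{equation}\label{eq-small-p}
\|\varphi\|_p=\inf\Big\{\E\Big[e^{R^a_T/2}\,\varphi\big(X^{\sqrt{1-p}\,a}\big)\Big]\colon a\in\A,\ \E\big[e^{R^a_T/2}\big]<\infty\Big\},\qquad -\infty<p<1,
\end{equation}
again for all universally measurable $\varphi\colon\Omega\to[0,\infty]$.

Apart from \cite{CHK}, the closest earlier work is that of van Handel \cite[Section~5]{vH}. For regular functions of a Gaussian vector, he represents convex generalized means, among them the power means with $p>1$, by control problems, and non-convex ones by two-player games. In general these representations use further controls besides the drift. Here there is a single drift, which enters the cost only through its energy, the functional is arbitrary, and the conditions are necessary as well as sufficient. For unbounded functionals in the Bou\'e--Dupuis formula we refer to \cite{HW,Le,Us}, and for static duality formulas with exponents of either sign to \cite{ACD}.

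A second connection is with portfolio theory. In the variable $m=\Psi(x)$, the condition on $A$ becomes $U_m^2=2U_rU_{mm}$, the equation of time-monotone forward utilities studied by Musiela and Zariphopoulou \cite{MZ} and by Berrier, Rogers and Tehranchi \cite{BRT}. We borrow from this theory the reduction to the backward heat equation and the solutions of Widder type. The necessity part is in the spirit of Kupper and Schachermayer \cite{KS}, who obtain generalized means from law invariance and time consistency. Our proof does not use their result.

\subsubsection*{Proof sketch}
For sufficiency, It\^o's formula identifies an optimal feedback drift. This drift may explode, and feedback equations need not have strong solutions \cite{Ts}. Explosion is handled by stopping arguments. To obtain a control adapted to the noise, we replace the feedback by a step process whose energy and likelihood differ from the original ones by a \emph{deterministic} small amount, so that no uniform integrability is required. For necessity, law invariance provides a Lagrange multiplier. We test it on a repeated lottery with small stakes, along which nearly optimal controls accumulate energy in small steps. The multiplier determines $A$ at each step, and it is the same for all of them.

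\subsubsection*{Applications}
We obtain a variational formula for every non-zero finite measure with compact support in $(0,\infty)$ or in $(-\infty,0)$. The power means with $p\ne0,1$ correspond to point masses. The step approximation also shows that, for every measurable $B\subseteq\Omega$,
\begin{equation}\label{eq-iso}
\sup_{a\in\A}\W\big(X^a\in B,\ R^a_T\le\varrho\big)=\Phi\big(\Phi^{-1}(\W(B))+\sqrt\varrho\big),
\end{equation}
where $\Phi$ is the standard normal distribution function. This turns the logarithmic asymptotics of \cite[Theorem~3.10]{CHK} into an identity.

\medskip
Section~\ref{sec-main} presents the classification and the formula for all exponents, Section~\ref{sec-app} the applications, and Section~\ref{sec-proof} the proof of the main theorem. The step approximation is proved in the appendix.

\section{Law-invariant variational formulas}\label{sec-main}

\subsection{Setup}\label{sec-setup}
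Fix $T>0$ and $d\in\mathbb N$. We write $\E$ for expectation under $\W$ and $(\cF_t)$ for the augmented natural filtration of $X$. The word \emph{raw} refers to the natural filtration without augmentation. The set $\A$ consists of the $\bR^d$-valued progressive processes $a$ with $R^a_T<\infty$ a.s. An expectation is $-\infty$ whenever the negative part is not integrable. For $a\in\A$ and $n>0$, set
\[
D^a_t:=\exp\Big(-\int_0^ta_s\,dX_s-\frac12R^a_t\Big),\qquad \tau^a_n:=\inf\{t\colon R^a_t\ge n\}\wedge T .
\]
We drop the superscript when the control is clear. If $R^a_T$ is bounded, $X^a$ is a Brownian motion under $D^a_T\cdot\W$. Switching a general $a\in\A$ off at $\tau_n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq-gir}
\E[D^a_Tf(X^a)]\le\E[f]\qquad\text{for Borel }f\ge0 .
\end{equation}
Hence the law of $X^a$ is absolutely continuous, and universally measurable functionals may be replaced by Borel versions. Moreover, $\W(X^a\in B)\le\W(B)+\E[(1-D^a_T)^+]$. Thus the law of $X^a$ tends to $\W$ in total variation when $R^a_T\to0$ in probability.

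Let $h_t:=(T-t)^{-1/2}e_1$ and $\beta_r:=\int_0^{T(1-e^{-r})}h_t\,dX_t$. Then $(\beta_r)_{r\ge0}$ is a real Brownian motion. Every finite stopping time $S$ of $\beta$ defines a control $a=a^S:=h\1_{[0,T(1-e^{-S})]}$, for which
\begin{equation}\label{eq-clock}
R^a_T=S,\qquad D^a_T=e^{-\beta_S-S/2},\qquad \beta_r(X^a)=\beta_r+r\wedge S .
\end{equation}

\subsection{The classification}
Let $J$ be an open interval and $\bar J$ its closure in $[-\infty,\infty]$. Monotone functions on $J$ are extended to $\bar J$ by their limits. A \emph{payoff} is a function $G\in C^2(J\times[0,\infty))$ with $G_x>0>G_r$. For universally measurable $\varphi\colon\Omega\to\bar J$, define
\begin{gather*}
\cE_G(\varphi):=\sup_{a\in\A_G}\E\big[G(\varphi(X^a),R^a_T)\big],\\
\A_G:=\big\{a\in\A\colon\E[G(x,R^a_T)]>-\infty\text{ for some }x\in J\big\}.
\end{gather*}
The supremum may be taken over all of $\A$ if $G$ is bounded below, or if $\varphi\le x$ for some $x\in J$. Put
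\[
\alpha:=-\frac{G_x}{2G_r}>0,\qquad A:=\frac{G_{xx}}{G_x}+\alpha .
\]
We consider two conditions.
\begin{enumerate}
\item[(H1)] The function $A(x,r)$ does not depend on $r$.
\end{enumerate}
Under (H1), fix a solution of $\Psi''=A\Psi'$ with $\Psi'>0$, and set
\[
y(x,r):=\frac r2+\log\frac{\Psi'(x)}{G_x(x,r)},\qquad\text{so that }y_x=\alpha .
\]
\begin{enumerate}
\item[(H2)] For all $x_0<x_1$ in $J$, \ $\W\big(y(x_0,r)\le\beta_r\le y(x_1,r)\text{ for all large }r\big)=0$.
\end{enumerate}
Brownian motions with different starting points or starting times have equivalent laws from any later time on. So (H2) depends neither on how $\beta$ is started nor on the choice of $\Psi$.

\begin{theorem}\label{thm-main}
For every payoff $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] On Borel functionals taking at most three values, all in $J$, the value $\cE_G(\varphi)$ depends only on the law of $\varphi$ under $\W$.
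\item[(b)] There is a continuous, strictly increasing $\Psi\colon J\to\bR$ such that, for every universally measurable $\varphi\colon\Omega\to\bar J$,
\begin{equation}\label{eq-main}
\cE_G(\varphi)=G\big(\Psi^{-1}(\E[\Psi(\varphi)]),0\big).
\end{equation}
\item[(c)] Conditions \textup{(H1)} and \textup{(H2)} hold.
\end{enumerate}
In this case, \eqref{eq-main} holds for every solution of $\Psi''=A\Psi'$ with $\Psi'>0$.
\end{theorem}

The proof is given in Section~\ref{sec-proof}.

\begin{discussion}\label{disc}
The strip in (H2) has width $\int_{x_0}^{x_1}\alpha(x,r)\,dx$, and the density of $\beta_r$ is at most $r^{-1/2}$. So (H2) holds whenever this width is $o(\sqrt r)$, for instance when $\alpha$ does not depend on $r$. It does not follow from (H1), by Corollary~\ref{cor-widder} below.

If $G=xg(r)$, then $A=-g/(2xg')$. If $G=x-g(r)$, then $A=1/(2g')$. Thus the exponential discount in \eqref{eq-CHK} and the linear cost of Bou\'e and Dupuis are the only smooth multiplicative and additive penalties with a law-invariant value. The theorem makes no statement about functions $G$ that are not $C^2$.
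\end{discussion}

\subsection{The $L^p$-formula for all real exponents}
For $\varphi\colon\Omega\to[0,\infty]$ and $p\ne0$, let $\|\varphi\|_p:=\E[\varphi^p]^{1/p}$. Let $\|\varphi\|_0:=\exp\E[\log\varphi]$ if $\E[\log^+\varphi]<\infty$, and $\|\varphi\|_0:=\infty$ otherwise.

\begin{corollary}\label{cor-Lp}
Every universally measurable $\varphi\colon\Omega\to[0,\infty]$ satisfies \eqref{eq-CHK} for $p\ge1$ and \eqref{eq-small-p} for $p<1$.
\end{corollary}

\begin{proof}
The case $p=1$ is trivial. Otherwise take $G=xe^{-r/(2(p-1))}$, on $J=(0,\infty)$ if $p>1$ and on $J=(-\infty,0)$ if $p<1$. This is a payoff with $A=\alpha=(p-1)/x$. So (H1) and (H2) hold, with $\Psi'=|x|^{p-1}$. Apply \eqref{eq-main} to $\varphi$ if $p>1$ and to $-\varphi$ if $p<1$, and replace $a$ by $\sqrt{|p-1|}\,a$.
\end{proof}

\begin{remark}
For no $p<1$ can the infimum in \eqref{eq-small-p} be taken over all of $\A$. Let $c:=1/(2(1-p))$, $S:=\inf\{r\colon\beta_r=1\}$ and $S':=\inf\{r\colon\beta_r=1+r\}$. Put $\varphi:=e^{-cS'}$ on $\{S'<\infty\}$ and $\varphi:=\infty$ elsewhere. By \eqref{eq-clock}, the control $a^S/\sqrt{1-p}$ has cost $1$. However, $\|\varphi\|_p=\infty$ for $p\ge0$. For $p<0$, Girsanov's theorem gives $\E[\varphi^p]=\E[e^{-1-(pc+1/2)S}]\le e^{-1}$, so that $\|\varphi\|_p>1$.

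Controls of bounded energy do not suffice either. If one of them has finite cost, then Girsanov's theorem and H\"older's inequality give $\E[\varphi^q]<\infty$ for all $q\in(0,1)$, which does not follow from $\|\varphi\|_p<\infty$.
\end{remark}

\section{Further formulas and reaching probabilities}\label{sec-app}

\subsection{Mixtures of exponents}
Let $\nu\ne0$ be a finite measure with compact support in $\bR\setminus\{0\}$. Following \cite{BRT,MZ}, define $k$ and $U^\nu$ by
\[
k(y,r):=\int\frac{e^{\lambda y-\lambda^2r/2}}{\lambda}\,\nu(d\lambda),\qquad
U^\nu(k(y,r),r):=\int\frac{e^{(\lambda-1)y-(\lambda^2-1)r/2}-1}{\lambda-1}\,\nu(d\lambda),
\]
where the last integrand is $y-r$ at $\lambda=1$. The map $k(\cdot,r)$ is an increasing bijection of $\bR$ onto an interval $J$. This interval is $(0,\infty)$, $(-\infty,0)$ or $\bR$, according to whether $\nu$ charges only the positive half-line, only the negative one, or both.

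\begin{corollary}\label{cor-widder}
If $\nu$ is carried by one half-line, then $\cE_{U^\nu}(\psi)=U^\nu(\E[\psi],0)$ for every universally measurable $\psi\colon\Omega\to\bar J$. If $\nu$ charges both half-lines, then $U^\nu$ satisfies \textup{(H1)}, but $\cE_{U^\nu}$ is not law invariant.
\end{corollary}

\begin{proof}
At $m=k(y,r)$, differentiation gives $U^\nu_m=e^{r/2-y}$, $U^\nu_{mm}=-U^\nu_m/k_y$ and $U^\nu_r=-U^\nu_mk_y/2$. So $U^\nu$ is a payoff with $A=0$, and the curves in (H2) are the level curves of $k$. Since $\beta_r/r\to0$, we have $k(\beta_r,r)\to0$ a.s. Hence (H2) holds if and only if $0\notin J$.
\end{proof}

Up to constants and a change of variable, the point mass at $p/(p-1)$ gives Corollary~\ref{cor-Lp} for $p\ne0,1$. The measure $\delta_1+\delta_2$ gives a payoff that is neither multiplicative nor additive:
\[
U^\nu(m,r)=s+\log(s-1)+\frac r2-2,\qquad s:=\sqrt{1+2me^{-r}} .
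\]

\subsection{Reaching a set with limited energy}

\begin{theorem}\label{thm-iso}
Identity \eqref{eq-iso} holds for every universally measurable $B\subseteq\Omega$ and every $\varrho\ge0$.
\end{theorem}

The upper bound is a Neyman--Pearson argument, known in discrete time from differential privacy \cite{ST}. The process $N$ in the lower bound appears in \cite{El}, and its discounted version in \cite{vH}.

\begin{proof}
We may assume $0<\W(B)<1$ and $\varrho>0$. For the upper bound, switching off at $\tau_\varrho$, we may assume $R^a_T\le\varrho$. Let $\gamma$ be an independent standard normal variable and $\Gamma:=\int_0^Ta\,dX+\sqrt{\varrho-R^a_T}\,\gamma$. Then $\E[e^{\lambda\Gamma}]=e^{\lambda^2\varrho/2}$ for all $\lambda$, and $\E[e^{-\Gamma-\varrho/2};X^a\in B]=\W(B)$. Among events $F$ with $\E[e^{-\Gamma-\varrho/2};F]=\W(B)$, the most probable has the form $\{\Gamma\ge c\}$. Its probability is the right-hand side of \eqref{eq-iso}.

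For the lower bound, let $N_t:=\Phi^{-1}(\W(B\mid\cF_t))$ until the time $\zeta\le T$ at which it becomes infinite. By It\^o's formula, $dN=\vartheta\,dX+\frac12N\|\vartheta\|^2dt$ on $[0,\zeta)$ for some $\vartheta$. With $b:=e^{-R^\vartheta/2}\vartheta\1_{[0,\zeta)}$, we get
\[
e^{-R^\vartheta_t/2}N_t=N_0+\int_0^tb\,dX,\qquad R^b_t=1-e^{-R^\vartheta_t},\qquad t<\zeta .
\]
As $t\uparrow\zeta$, the integral converges while $|N_t|\to\infty$. Hence $R^\vartheta_t\to\infty$ and $R^b_T=1$. So $\int_0^Tb\,dX$ is standard normal, and comparing signs gives $B=\{N_0+\int_0^Tb\,dX>0\}$ a.s. Under the Girsanov measure with drift $sb$, the set $B$ therefore has probability $\Phi(N_0+s)$. Apply Corollary~\ref{cor-strong} with $s=\sqrt{\varrho-\eps}$ and let $\eps\downarrow0$.
\end{proof}

\begin{remark}
Let $p>1$, and let $Y^{(p)}$ and $Z^{(p,a)}$ be the uncontrolled and controlled path-dependent diffusions of \cite{CHK}, under assumptions (A1)--(A3) there. Let $B$ be an event determined at a raw stopping time $\tau$. The proofs of \cite[Theorems~2.4 and~3.8]{CHK} show that $Y^{(p)}=F(X)$ and $Z^{(p,a)}=F(X^{\sqrt{p-1}\,a})$ for one measurable map $F$, and that the control may be switched off at $\tau$. Hence, with no regularity assumption on $B$,
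\[
\sup_{a\in\A}\W\Big(Z^{(p,a)}\in B,\ \tfrac12R^a_{\tau(Z^{(p,a)})}\le\varrho\Big)=\Phi\Big(\Phi^{-1}\big(\W(Y^{(p)}\in B)\big)+\sqrt{2(p-1)\varrho}\Big).
\]
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Clearly (b) implies (a). Subsections~\ref{sec-upper} and~\ref{sec-lower} show that (c) implies (b), and the remaining subsections that (a) implies (c).

Let $W$ be a Brownian motion and $M$ a $J$-valued process with $dM=\theta\,(dW+a\,dt)$. Completing the square in It\^o's formula gives
\begin{equation}\label{eq-ito}
dG(M_t,r+R^a_t)=G_x\theta_t\,dW_t+\Big(\frac12G_xA\|\theta_t\|^2+G_r\|a_t-\alpha\theta_t\|^2\Big)dt,
\end{equation}
with coefficients evaluated at $(M_t,r+R^a_t)$.

Whenever (H1) holds, we pass to the payoff $U(m,r):=G(\Psi^{-1}(m),r)$ on $I:=\Psi(J)$ and to $\psi:=\Psi(\varphi)$. By the chain rule, the function $A$ of $U$ vanishes and the curves in (H2) are unchanged. The symbols $\alpha$ and $y$ then refer to $U$:
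\begin{equation}\label{eq-U}
\alpha=-\frac{U_m}{2U_r}=-\frac{U_{mm}}{U_m},\qquad y=\frac r2-\log U_m .
\end{equation}
In particular, $U$ is concave in $m$ and $\alpha$ is $C^1$. Formula \eqref{eq-main} reads $\cE_U(\psi)=U(\E[\psi],0)$.

\subsection{The upper bound}\label{sec-upper}

\begin{lemma}\label{lem-defect}
Assume \textup{(H1)}. If $\psi$ takes values in $[m_0,m_1]\subset I$ and $a\in\A$, then
\[
\E[U(\psi(X^a),R_T)]\le U\Big(m_1\wedge\big(\E[\psi]+(m_1-m_0)(1-\E[D_T])\big),0\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi_n:=\psi(X^a)$ on $\{R_T<n\}$ and $\xi_n:=m_1$ elsewhere. Let $M$ be the martingale closed by $\xi_n$ under $D_{\tau_n}\cdot\W$. By martingale representation, $dM=\theta\,(dX+a\1_{[0,\tau_n]}dt)$. By \eqref{eq-ito}, $U(M,R_{\cdot\wedge\tau_n})$ is a bounded $\W$-supermartingale. Hence
\[
\E[U(\psi(X^a),R_T)]\le\E[U(\xi_n,R_{\tau_n})]\le U(\E[D_{\tau_n}\xi_n],0).
\]
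By \eqref{eq-gir}, $\E[D_{\tau_n}(\xi_n-m_0)]\le\E[\psi-m_0]+(m_1-m_0)\E[D_{\tau_n};R_T\ge n]$. It remains to note that
\begin{equation}\label{eq-defect}
\E[D_{\tau_n};R_T\ge n]=1-\E[D_T;R_T<n]\longrightarrow1-\E[D_T].\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem-upper}
Under \textup{(H1)} and \textup{(H2)}, $\cE_U(\psi)\le U(\E[\psi],0)$ for all Borel $\psi\colon\Omega\to\bar I$.
\end{lemma}

\begin{proof}
{\em Step 1.} Let $\psi$ take values in $[m_0,m_1]\subset I$. Fix $m_2>m_1$ in $I$ and subtract a constant so that $U(m_2,0)=0$. Let $a\in\A$. We may assume $\E[|U(m_1,R^a_T)|]<\infty$, since otherwise the expected payoff is $-\infty$. For $\eps>0$, set
\[
\sigma:=\inf\{t\colon U_m(m_0,R^a_t)\le\eps D^a_t\}\wedge T,\qquad b:=a\1_{[0,\sigma]} .
\]
On $\{\sigma<T\}$, concavity gives
\[
U(\psi(X^a),R^a_T)-U(\psi(X^b),R^b_T)\le U(m_1,R^a_\sigma)-U(m_0,R^a_\sigma)\le\eps(m_1-m_0)D^a_\sigma .
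\]
So passing from $a$ to $b$ lowers the expected payoff by at most $\eps(m_1-m_0)$. By Lemma~\ref{lem-defect}, it suffices to prove $\E[D^b_T]=1$.

{\em Step 2.} Let $R$, $D$ and $\tau_n$ refer to $b$. For $0<j<n$, let $\varsigma:=\inf\{t\ge\tau_j\colon U_m(m_2,R_t)\ge\eps D_t\}$, with $\inf\emptyset=\infty$. Concavity gives $(m_2-m_1)U_m(m_2,r)\le|U(m_1,r)|$. Since $\{R_T\ge j\}\in\cF_{\tau_j}$, optional stopping yields
\[
\E[D_{\tau_n};R_T\ge n,\varsigma\le\tau_n]\le\E[D_\varsigma;R_T\ge j,\varsigma\le\tau_n]\le\frac{\E[|U(m_1,R_T)|;R_T\ge j]}{\eps(m_2-m_1)} .
\]
On $\{R_T\ge n,\varsigma>\tau_n\}$ we have $\tau_n\le\sigma$. There, by \eqref{eq-U}, the process
\[
Y_t:=\frac12R_t-\log(\eps D_t)=-\log\eps+\int_0^tb\,dX^b
\]
lies in $[y(m_0,R_t),y(m_2,R_t)]$ for all $t\in[\tau_j,\tau_n]$. Under $D_{\tau_n}\cdot\W$ and up to $\tau_n$, it is a martingale with quadratic variation $R$. By the Dambis--Dubins--Schwarz theorem,
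\[
\E[D_{\tau_n};R_T\ge n,\varsigma>\tau_n]\le\W\big(y(m_0,r)\le\beta_r-\log\eps\le y(m_2,r)\text{ for all }r\in[j,n]\big).
\]
By (H2), this tends to zero as $n\to\infty$. Letting then $j\to\infty$, we obtain $\E[D_T]=1$ from \eqref{eq-defect}.

{\em Step 3.} If only $\psi\le m_1\in I$, apply the bound to $\psi\vee m_0$ and let $m_0\downarrow\inf I$. For general $\psi$, let $a\in\A_U$ have expected payoff larger than $-\infty$. Then $U(\psi(X^a)\wedge m_1,R^a_T)$ has integrable negative part for all $m_1$ close to $\sup I$. Monotone convergence as $m_1\uparrow\sup I$ completes the proof.
\end{proof}

\subsection{The lower bound}\label{sec-lower}
A \emph{weak control} is a pair $(\Q,u)$, where $\Q$ is a probability measure on $\Omega$, $u$ is progressive with $R^u_T<\infty$ $\Q$-a.s., and $X-\int_0^\cdot u\,dt$ is a $\Q$-Brownian motion. Here the filtration is the $\Q$-augmented natural filtration of $X$.

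\begin{lemma}\label{lem-lower}
Under \textup{(H1)} and \textup{(H2)}, $\cE_U(\psi)\ge U(\E[\psi],0)$ for all Borel $\psi\colon\Omega\to\bar I$.
\end{lemma}

\begin{proof}
By truncation, we may assume $\psi\le m_1\in I$. We normalize $U(m_1,0)=0$. If $\E[\psi]=\inf I$, the zero control suffices. So let $m:=\E[\psi]\in I$, and fix $\eps>0$.

{\em Step 1.} Write $M_t:=\E[\psi\mid\cF_t]=m+\int_0^t\theta\,dX$. As $\alpha$ is $C^1$, the pathwise equation
\[
dR_t=\alpha(M_t,\eps+R_t)^2\|\theta_t\|^2\,dt,\qquad R_0=0,
\]
has a unique adapted solution up to the first time $\zeta$ at which $M$ reaches $\inf I$, or $R$ explodes, or $t=T$. Let $u:=\alpha(M,\eps+R)\theta\1_{[0,\zeta)}$ and extend $R$ as $R^u$, with values in $[0,\infty]$. With $\tau_n:=\inf\{t\colon R_t\ge n\}\wedge T$, put
\[
\Q_n:=\exp\Big(\int_0^{\tau_n}u\,dX-\frac12R_{\tau_n}\Big)\cdot\W .
\]
Stop $U(M,\eps+R)$ at $\tau_n$ or when $M$ falls to a level $m'\in I$ below $m$. By \eqref{eq-ito}, this is a bounded non-positive $\Q_n$-martingale. Letting $m'\downarrow\inf I$, Fatou's lemma gives
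\begin{equation}\label{eq-fatou}
U(m,\eps)\le\E^{\Q_n}[U(\psi,\eps+R_T);R_T<n]+U(m_1,n)\,\Q_n(R_T\ge n).
\end{equation}
Here we used that $\psi=\inf I$ if $M$ reaches $\inf I$, and that the extension of $U$ is upper semicontinuous at this endpoint, by monotonicity in $m$.

{\em Step 2.} We find a weak control $(\Q,\tilde u)$ with
\begin{equation}\label{eq-weak}
\E^\Q[U(\psi,\eps+R^{\tilde u}_T)]\ge U(m,\eps)-\eps .
\end{equation}
Let $c:=\lim_{r\to\infty}U(m_1,r)$. If $c=-\infty$, then \eqref{eq-fatou} forces $\Q_n(R_T\ge n)\to0$. The measure $\Q$ with density $\exp(\int_0^Tu\,dX-R_T/2)\1_{\{R_T<\infty\}}$ agrees with $\Q_n$ on $\{R_T<n\}$. So it is a probability measure and $\Q_n\to\Q$ in total variation. Hence $(\Q,u)$ is a weak control, and \eqref{eq-weak} follows from \eqref{eq-fatou} by monotone convergence.

If $c>-\infty$, we claim that $U\ge c$ everywhere. For $L>0$, the event $B:=\{\beta_s=L+s/2\text{ for some }s\}$ has probability $e^{-L}$. By \eqref{eq-clock}, the control $a^S$ with $S:=\inf\{s\colon\beta_s+s/2=L\}$ steers $X$ into $B$ a.s. For $r\ge0$, the payoff $U(\cdot,r+\cdot)$ satisfies (H1) and (H2). Lemma~\ref{lem-upper}, applied to it and to $m_1\1_B+m_0\1_{B^c}$ with $m_0<m_1$, gives $c\le U(m_0+e^{-L}(m_1-m_0),r)$. The claim follows as $L\to\infty$. Now \eqref{eq-fatou} implies
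\[
\E^{\Q_n}[U(\psi,\eps+R_{\tau_n})]\ge U(m,\eps)-(U(m_1,n)-c),
\]
so $(\Q_n,u\1_{[0,\tau_n]})$ satisfies \eqref{eq-weak} for large $n$.

{\em Step 3.} The function $U(\psi,\cdot)$ is non-positive and non-increasing. Corollary~\ref{cor-strong} and \eqref{eq-weak} therefore give $a\in\A$ with $\E[U(\psi(X^a),R^a_T)]\ge e^\eps(U(m,\eps)-\eps)$. Let $\eps\downarrow0$.
\end{proof}

\subsection{Lagrange multipliers}
From now on we assume (a). A control is \emph{$\eta$-optimal} for $\varphi$ if its expected payoff is at least $\cE_G(\varphi)-\eta$. Part (ii) of the next lemma allows outcomes $\xi$ that are not functions of the controlled path.

\begin{lemma}\label{lem-mult}
Let $K\subset J$ have at most three points, and let $\varphi\colon\Omega\to K$ take each value with positive probability. There are $c\in\bR$ and $\ell\colon K\to[0,\infty)$ with $\min\ell=0$ such that the following hold.
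\begin{enumerate}
\item[(i)] $\cE_G(\varphi')\le c+\E[\ell(\varphi')]$ for all Borel $\varphi'\colon\Omega\to K$, with equality for $\varphi'=\varphi$.
\item[(ii)] $\E[G(\xi,R^b_T)]\le c+\E[D^b_T\ell(\xi)]$ for all $b\in\A$ and all $K$-valued random variables $\xi$.
\item[(iii)] Let $a$ be $\eta$-optimal for $\varphi$, let $F\in\cF_t$ and $L_t:=\E[\ell(\varphi)\mid\cF_t]$. If $(b,\xi)$ is as in \textup{(ii)} and $b=a$ on $[0,t]$, then
\[
\E\big[G(\xi,R^b_T)-D^b_T\ell(\xi);F\big]\le\E\big[G(\varphi(X^a),R^a_T)-D^a_tL_t(X^a);F\big]+\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (a), $\cE_G$ induces a finite function on the simplex of laws on $K$. This function is concave. Indeed, to mix two functionals, select one of them by an event in $\cF_{T/2}$, evaluate it on the rescaled increments after $T/2$, and use no control before $T/2$. Brownian scaling preserves the energy. A supergradient at the law of $\varphi$, which is an interior point, provides $c$ and $\ell$.

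(ii) Let $\eps>0$, $\tau:=\tau^b_\eps$ and $u:=b\1_{(\tau,T]}$. Lemma~\ref{lem-step}, with $\Q=\W$ and $W=X$, gives $v\in\A$ such that
\[
R^v_T\le R^b_T\vee\eps,\qquad D^v_T\le e^\eps D^u_T,\qquad v=w(X^v),\qquad\xi=\varphi'(X^v),
\]
where $w$ is raw progressive and $\varphi'\colon\Omega\to K$ is Borel. The path $X^v$ a.s.\ avoids $\{R^w_T=\infty\}$, so we may arrange that $\ell(\varphi')=0$ on this set. For $v^n:=v\1_{[0,\tau^v_n]}$, we have $\{R^v_T<n\}=\{R^w_T(X^{v^n})<n\}$ a.s., because $w$ is non-anticipative. Girsanov's theorem for $v^n$ thus gives $\E[D^v_T\ell(\xi);R^v_T<n]=\E[\ell(\varphi');R^w_T<n]$. Letting $n\to\infty$ and using (i), we get
\[
\E[G(\xi,R^b_T\vee\eps)]\le\cE_G(\varphi')\le c+\E[D^v_T\ell(\xi)]\le c+e^\eps\,\E[D^u_T\ell(\xi)] .
\]
Since $D^b_T=D^b_\tau D^u_T$ and $\E[D^u_T\mid\cF_\tau]\le1$, we have $\E[|D^b_T-D^u_T|]\le\E[|D^b_\tau-1|]\le\sqrt{e^\eps-1}$. Let $\eps\downarrow0$.

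(iii) Apply (ii) to the pair that equals $(b,\xi)$ on $F$ and $(a,\varphi(X^a))$ on $F^c$. By \eqref{eq-gir}, for the control obtained from $a$ by switching off at time $t$ on $F$,
\[
\E[D^a_T\ell(\varphi(X^a));F^c]+\E[D^a_tL_t(X^a);F]\le\E[\ell(\varphi)] .
\]
Combine the two inequalities with $c+\E[\ell(\varphi)]\le\E[G(\varphi(X^a),R^a_T)]+\eta$.
\end{proof}

\subsection{Necessity of (H1)}
Fix $x\in J$ and $\bar r>0$. We first describe the repeated lottery. Let $t_n:=T(1-2^{-n})$, and let $N_n$ be the increment of $X^1$ over $[t_n,t_{n+1}]$, normalized to variance one. Let
\[
C_n:=\{|N_j|\le\Phi^{-1}(3/4)\text{ for all }0\le j<n\}.
\]
On $C_n\setminus C_{n+1}$, put $\chi:=\operatorname{sgn}(N_n)\1_{\{|N_n|>\Phi^{-1}(7/8)\}}$. Then $\chi$ takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and $\W(C_1)=\frac12$. On $C_n$, it equals $\chi$ evaluated on the rescaled increments after $t_n$. Write $\chi=\int_0^T\vartheta\,dX$ with $\vartheta$ raw progressive. Since $\E[\chi\mid\cF_{t_1}]$ is a non-constant monotone function of $N_0$, we have $R^\vartheta_{t_1}>0$ a.s. For small $\delta>0$, set $\varphi_\delta:=x+\delta\chi$ and
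\[
\pi=\pi(\delta,r,a):=\delta^{-2}\big(\E[G(\varphi_\delta(X^a),r+R^a_T)]-G(x,r)\big).
\]
In the rest of this subsection, functions without arguments are evaluated at $(x,r)$.

\begin{lemma}\label{lem-local}
Consider a sequence of triples $(\delta,r,a)$ with $\delta\to0$, $r\in[0,\bar r]$ and $a\in\A$, along which $\pi$ is bounded below. Then $\pi\le\frac14G_xA+o(1)$. If $\pi=\frac14G_xA+o(1)$, then
\begin{equation}\label{eq-progress}
\W\big(X^a\in C_1,\ \delta^3\le R^a_{t_1}\le\delta\big)\longrightarrow\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The constants $C,\kappa>0$ below do not depend on the triple. Let $\sigma:=\tau^a_1$ and $M:=x+\delta\int_0^{\cdot\wedge\sigma}\vartheta(X^a)\,dX^a$. By Girsanov's theorem, $|M-x|\le\delta$, and $M_T=\varphi_\delta(X^a)$ on $\{\sigma=T\}$. Put
\[
V:=\int_0^\sigma\|\vartheta_t(X^a)\|^2dt,\qquad e:=\E\Big[\int_0^\sigma\|a_t-\delta\,\alpha(M_t,r+R_t)\vartheta_t(X^a)\|^2dt\Big].
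\]
All moments of $R^\vartheta_T$ are finite by the Burkholder--Davis--Gundy inequality. Girsanov's theorem and the Cauchy--Schwarz inequality therefore give $\E[V^2]\le C$. Consequently,
\[
\W(\sigma<T)\le\E[R_\sigma]\le2e+C\delta^2 .
\]
Also, $G(\varphi_\delta(X^a),r+R_T)\le G(M_\sigma,r+R_\sigma)+C\delta\1_{\{\sigma<T\}}$. As $G_r$ is bounded away from zero on compact sets, \eqref{eq-ito} gives, for small $\delta$,
\begin{equation}\label{eq-local}
\pi\le\frac12\E\Big[\int_0^\sigma(G_xA)(M_t,r+R_t)\|\vartheta_t(X^a)\|^2dt\Big]-\kappa\frac e{\delta^2}+C\delta .
\end{equation}
Since $\pi$ is bounded below, $e=O(\delta^2)$. Thus $R_T\to0$ in probability, and the law of $X^a$ tends to $\W$ in total variation. By uniform integrability, the first term in \eqref{eq-local} is $\frac12G_xA\,\E[\chi^2]+o(1)$. This proves the first claim.

In the case of equality, $e=o(\delta^2)$. Then $\delta^{-2}R^a_{t_1}-\alpha^2R^\vartheta_{t_1}(X^a)\to0$ in probability. Since $0<R^\vartheta_{t_1}<\infty$ a.s., convergence in total variation yields \eqref{eq-progress}.
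\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(H1)}]
{\em Step 1.} Let $\ell$ be the multiplier of $\varphi_\delta$ from Lemma~\ref{lem-mult}. Write $\ell(x+\delta i)=\ell_0+\ell_1i+\ell_2i^2$ for $i\in\{-1,0,1\}$, with coefficients depending on $\delta$. We use four test pairs $(b,\xi)$. Three of them are $(0,x)$ and $(0,x\pm\delta)$. For the fourth, write $\chi':=\operatorname{sgn}X^1_T=\int_0^T\vartheta'\,dX$. Take $\xi:=x+\delta\chi'$ and $b:=\delta\alpha\vartheta'$, switched off when $R^{\vartheta'}$ reaches $1/\delta$. Then $R^b_T\le\alpha^2\delta$, so $\sup_t|D^b_t-1|\to0$ in $L^2$. Uniformly in $r\le\bar r$, it follows that
\begin{equation}\label{eq-test}
\E[R^b_T]=\delta^2(\alpha^2+o(1)),\qquad\E[D^b_T\chi']=-\E\Big[\int_0^TD^b_t\,b_t\cdot\vartheta'_t\,dt\Big]=-\delta(\alpha+o(1)).
\end{equation}
Call $(r,z,a)\in[0,\bar r]\times(0,\infty)\times\A$ \emph{$\delta$-good} if, for all four test pairs,
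\[
\E\big[G(\xi,r+R^b_T)-zD^b_T\ell(\xi)\big]\le\E\big[G(\varphi_\delta(X^a),r+R^a_T)\big]-z\Big(\ell_0+\frac{\ell_2}2\Big)+\delta^3 .
\]

{\em Step 2.} We claim that, along any sequence of $\delta$-good triples with $\delta\to0$, \eqref{eq-progress} holds and
\begin{equation}\label{eq-A}
A(x,r)=\frac{2\ell_2}{\delta\ell_1}+o(1).
\end{equation}
Put $q_1:=z\ell_1/\delta$ and $q_2:=z\ell_2/(2\delta^2)$. By Taylor's formula and \eqref{eq-test}, the four inequalities give
\begin{align*}
q_2&\le\pi+o(1),\\
\delta^{-1}|G_x-q_1|+\tfrac12G_{xx}&\le\pi+q_2+o(1),\\
\tfrac12G_{xx}+G_r\alpha^2+q_1(\alpha+o(1))&\le\pi+q_2+o(1).
\end{align*}
By the first two lines, $\pi$ is bounded below. So $\pi\le\frac14G_xA+o(1)$ by Lemma~\ref{lem-local}, and the same bound holds for $q_2$. The second line then gives $q_1=G_x+O(\delta)$. As $G_r\alpha^2=-G_x\alpha/2$, the third line becomes $\frac12G_xA\le\pi+q_2+o(1)$. Hence both $\pi$ and $q_2$ equal $\frac14G_xA+o(1)$. The claim follows from Lemma~\ref{lem-local} and $4q_2/q_1=2\ell_2/(\delta\ell_1)$.

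{\em Step 3.} Let $\eps>0$. By Step~2, for every sufficiently small $\delta$ and all $\delta$-good triples, the error in \eqref{eq-A} is at most $\eps$ and the probability in \eqref{eq-progress} is at least $\frac14$. Fix such a $\delta$, and let $a$ be a raw progressive $\eta$-optimal control for $\varphi_\delta$. Freezing the path up to $t_n$ and rescaling $[t_n,T]$ to $[0,T]$ turns $a$ into a control $a^{(n)}\in\A$, for almost every past. We call $(R^a_{t_n},D^a_{t_n},a^{(n)})$ the $n$-th triple.

On $\{X^a\in C_n\}$ we have $L_{t_n}(X^a)=\ell_0+\ell_2/2$. For each test pair, let $F$ be the part of $\{X^a\in C_n,R^a_{t_n}\le\bar r\}$ on which the $n$-th triple violates the corresponding inequality. Lemma~\ref{lem-mult}(iii), with the rescaled test pair pasted in after $t_n$, gives $\delta^3\W(F)\le\eta$. Therefore
\[
\W\big(X^a\in C_n,\ R^a_{t_n}\le\bar r,\ \text{the $n$-th triple is not $\delta$-good}\big)\le4\eta\delta^{-3}.
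\]
Let $H_n\in\cF_{t_n}$ be the event that, for every $j<n$ with $R^a_{t_j}\le\bar r$, the $j$-th triple is $\delta$-good, $X^a\in C_{j+1}$, and $\delta^3\le R^a_{t_{j+1}}-R^a_{t_j}\le\delta$. Then $H_0=\Omega$, and conditioning on $\cF_{t_n}$ gives
\[
\W(H_{n+1})\ge\tfrac14\big(\W(H_n)-4\eta\delta^{-3}\big).
\]
Choose $n>\bar r\delta^{-3}$, and then $\eta$ so small that $\W(H_n)>0$. On $H_n$, the energies $R^a_{t_j}$ start at zero and cross $[0,\bar r]$ in steps of length at most $\delta$. At each of them that lies in $[0,\bar r]$, the function $A(x,\cdot)$ is within $\eps$ of the number $2\ell_2/(\delta\ell_1)$. Since $\delta$ and $\eps$ can be taken arbitrarily small and $A$ is continuous, $A(x,\cdot)$ is constant on $[0,\bar r]$.
\end{proof}

\subsection{Necessity of (H2)}
As (H1) holds, we may pass to $U$, which also satisfies (a). Suppose that (H2) fails. We derive contradictory bounds for the value of a fair lottery.

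{\em Step 1.} Let $k(\cdot,r)$ be the inverse of $y(\cdot,r)$, and put $\kappa:=1/\alpha$. Differentiating $U_r=-\kappa U_m/2$ in $m$ and using \eqref{eq-U} gives $y_r=\kappa_m/2$. Hence
\[
k_y=\kappa,\qquad k_{yy}=\kappa\kappa_m,\qquad k_r=-\kappa\kappa_m/2=-k_{yy}/2 .
\]
So $k(\beta_r,r)$ is a local martingale where it is defined, and it converges in $I$ on the event of positive probability provided by the failure of (H2). Let $m_*\in I$ belong to the support of the limit. For small $\delta>0$, put $m_\pm:=m_*\pm\delta$ and $y_*:=y(m_*,0)$.

With positive probability, $k(y_*+\beta_r,r)$ stays within $\delta/2$ of $m_*$ after some deterministic time. By the Markov property and the full support of the Brownian bridge, it does so with positive probability without ever leaving $(m_-,m_+)$. Let $p_+$ be the probability that it exits this interval at $m_+$ in finite time. The stopped process is a bounded martingale starting at $m_*$, so
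\[
p_+<\tfrac12 .
\]

{\em Step 2.} Let $\psi'$ take two or three values in $[m_-,m_+]$, each with positive probability, and let $\W(\psi'=m_-)\ge\frac14$. Every $\delta$-optimal control satisfies $\E[U(m_+,R_T)]\ge U(m_-,0)-\delta$. Thus $R_T\to0$ in probability as $\delta\to0$, uniformly over such functionals and controls. By convergence in total variation, we can fix $\delta$ so small that all of them satisfy
\[
\W(\psi'(X^a)=m_-,\ R^a_T\le1)\ge\tfrac18 .
\]
Then replacing the value $m_-$ by another value of $\psi'$ strictly increases $\cE_U(\psi')$. By Lemma~\ref{lem-mult}(i), the multiplier of $\psi'$ vanishes at $m_-$ and is positive at the other values.

{\em Step 3.} Let $\psi:=m_+$ if $X^1_{T/2}>0$ and $\psi:=m_-$ otherwise. We show that $\cE_U(\psi)>U(m_*,0)$. Put $M_r:=k(y_*+\beta_r+r,r)$. For $\eps\in(0,1)$, let $S$ be the first time at which $M_r\in\{m_-,m_+\}$ or $e^{-\beta_r-r/2}\le\eps$. This time is finite. Let $\xi:=m_-$ if $M_S=m_-$ and $\xi:=m_+$ otherwise.

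Since $dM=\kappa\,(d\beta+dr)$, \eqref{eq-ito} shows that $U(M_r,r)$ is a local martingale up to $S$. It is bounded above, so $\E[U(\xi,S)]\ge U(m_*,0)$ by Fatou's lemma. Girsanov's theorem gives $\E[e^{-\beta_S-S/2};\xi=m_+]\le p_++\eps$. Apply Lemma~\ref{lem-mult}(ii), with the multiplier of $\psi$, to $(a^S,\xi)$ and let $\eps\downarrow0$. This yields
\[
U(m_*,0)\le c+p_+\ell(m_+)<c+\tfrac12\ell(m_+)=\cE_U(\psi).
\]

{\em Step 4.} We show that $\cE_U(\psi)\le U(m_*,0)$. For $\eps\in(0,\delta)$, let $\bar\psi:=\psi\vee(m_-+\eps)$. Let $\psi':=\bar\psi$ if $X^1_T>X^1_{T/2}$ and $\psi':=\psi$ otherwise, and let $(c,\ell)$ now be the multiplier of $\psi'$. By Step~2, $L:=\E[\ell(\psi')\mid\cF_{T/2}]$ is bounded below by a constant $l>0$. Let $a$ be $\eta$-optimal for $\psi'$. Lemma~\ref{lem-mult}(i)--(ii), followed by \eqref{eq-gir} on $[T/2,T]$ and on $[0,T/2]$, gives
\[
\E[L]-\eta\le\E[D_T\ell(\psi'(X^a))]\le\E[D_{T/2}L(X^a)]\le\E[L-l]+l\,\E[D_{T/2}] .
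\]
Thus $b:=a\1_{[0,T/2]}$ satisfies $1-\E[D^b_T]\le\eta/l$. Since $\psi\le\psi'\le\bar\psi$ and $\bar\psi$ depends only on the path up to $T/2$, Lemma~\ref{lem-defect} yields
\[
\cE_U(\psi)-\eta\le\E[U(\bar\psi(X^b),R^b_T)]\le U\Big(m_+\wedge\Big(m_*+\frac\eps2+\frac{2\delta\eta}l\Big),0\Big).
\]
Letting $\eta\downarrow0$ and then $\eps\downarrow0$ contradicts Step~3. Hence (H2) holds, and Theorem~\ref{thm-main} is proved. \qed

\appendix
\section{Almost sure approximation by step controls}

Approximation by simple controls is classical in this subject; see \cite{BD,Le}. We need errors that are bounded almost surely. They are obtained by switching to a finer approximation whenever the current one has used up its allowance.

\begin{lemma}\label{lem-step}
Let $\Q$ be a probability measure on $\Omega$. With respect to the $\Q$-augmented natural filtration of $X$, let $W$ be a $d$-dimensional Brownian motion and $u$ a progressive process with $R^u_T<\infty$ a.s. For every $\eps>0$, there is a progressive $v$ such that, a.s.,
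\begin{equation}\label{eq-step}
R^{v-u}_T+|R^v_T-R^u_T|+\Big|\int_0^T(v-u)\,dW\Big|\le\eps,
\end{equation}
and such that, for either sign, $V:=X\pm\int_0^\cdot v\,dt$ generates the same augmented filtration as $X$. In particular, $v=w(V)$ holds $dt\otimes\Q$-a.e.\ for a raw progressive $w$.
\end{lemma}

\begin{proof}
Choose bounded, raw adapted, right-continuous step processes $u^n$, each with a finite deterministic partition, such that $R^{u^n-u}_T\to0$ in probability. Then the continuous processes
\[
\Delta^n_t:=R^{u^n-u}_t+|R^{u^n}_t-R^u_t|+\Big|\int_0^t(u^n-u)\,dW\Big|
\]
tend to zero uniformly in probability. Passing to a subsequence, we may assume that $\Q(\sup_t\Delta^n_t\ge\eps2^{-n-1})\to0$. Set $\sigma_0:=0$ and
\[
\sigma_n:=\sigma_{n-1}\vee\big(\inf\{t\colon\Delta^n_t\ge\eps2^{-n-1}\}\wedge T\big),\qquad v:=\sum_{n\ge1}u^n\1_{[\sigma_{n-1},\sigma_n)} .
\]
Almost surely, $\sigma_n=T$ for some $n$. If $\sigma_{n-1}<\sigma_n$, then $\Delta^n\le\eps2^{-n-1}$ at both times. So the $n$-th interval contributes at most $\eps2^{-n}$ to the left-hand side of \eqref{eq-step}, which proves this bound.

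Take raw versions of the $\Delta^n$ at rational times. We obtain a Borel set $\Omega_0$ of full measure on which $\sigma_n=T$ eventually, each $\Delta^n$ is continuous, and $\Delta^n|_{[0,s]}$ is determined by $X|_{[0,s]}$ for every $s$. Let $\omega,\omega'\in\Omega_0$ satisfy $V(\omega)=V(\omega')$ on $[0,t]$, and let $s\le t$ be maximal with $\omega=\omega'$ on $[0,s]$. Suppose $s<t$. The index $n$ with $\sigma_{n-1}\le s<\sigma_n$ is the same for both paths. So $v(\omega)$ and $v(\omega')$ both equal $u^n_s(\omega)=u^n_s(\omega')$ on a right neighbourhood of $s$. Then $\omega=\omega'$ beyond $s$, a contradiction.

Thus, on $\Omega_0$, the Borel map $X|_{[0,t]}$ is constant on the fibres of the Borel map $V|_{[0,t]}$. By Blackwell's theorem \cite[III.26]{DM}, it is a Borel function of the latter. Hence the two augmented filtrations agree.
\end{proof}

\begin{corollary}\label{cor-strong}
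Let $(\Q,u)$ be a weak control and $\eps>0$. There are $a\in\A$, a probability measure $\Q'$ with $e^{-\eps}\le d\Q'/d\Q\le e^\eps$, and a random variable $R'$ with $|R'-R^u_T|\le\eps$ $\Q$-a.s., such that $(X^a,R^a_T)$ has the same law under $\W$ as $(X,R')$ under $\Q'$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem-step} with $W:=X-\int_0^\cdot u\,dt$. Put $R':=R^v_T$ and
\[
\frac{d\Q'}{d\Q}:=\exp\Big(\int_0^T(v-u)\,dW-\frac12R^{v-u}_T\Big).
\]
By Girsanov's theorem, $V:=X-\int_0^\cdot v\,dt$ is a $\Q'$-Brownian motion. Since $X=V+\int_0^\cdot w_t(V)\,dt$, we can take $a:=w$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} R.~Atar, K.~Chowdhary and P.~Dupuis, Robust bounds on risk-sensitive functionals via R\'enyi divergence, \emph{SIAM/ASA J. Uncertain. Quantif.} 3 (2015), 18--33.
\bibitem{BRT} F.~Berrier, L.~C.~G.~Rogers and M.~Tehranchi, A characterization of forward utility functions, preprint, 2009.
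\bibitem{Bo} C.~Borell, Diffusion equations and geometric inequalities, \emph{Potential Anal.} 12 (2000), 49--71.
\bibitem{BD} M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.
\bibitem{CHK} D.~Criens, C.~Hartmann and M.~Kupper, An $L^p$-variational formula on Wiener space, arXiv:2609.15828.
\bibitem{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential}, North-Holland, 1978.
\bibitem{El} R.~Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015), 561--624.
\bibitem{HW} Y.~Hariya and S.~Watanabe, The Bou\'e--Dupuis formula and the exponential hypercontractivity in the Gaussian space, arXiv:2110.14852.
\bibitem{KS} M.~Kupper and W.~Schachermayer, Representation results for law invariant time consistent functions, \emph{Math. Financ. Econ.} 2 (2009), 189--210.
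\bibitem{Le} J.~Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.
\bibitem{MZ} M.~Musiela and T.~Zariphopoulou, Portfolio choice under space-time monotone performance criteria, \emph{SIAM J. Financial Math.} 1 (2010), 326--365.
\bibitem{ST} A.~Smith and A.~Thakurta, Fully adaptive composition for Gaussian differential privacy, arXiv:2210.17520.
\bibitem{Ts} B.~S.~Tsirelson, An example of a stochastic differential equation having no strong solution, \emph{Theory Probab. Appl.} 20 (1975), 416--418.
\bibitem{Us} A.~S.~\"Ust\"unel, Variational calculation of Laplace transforms via entropy on Wiener space and some applications, arXiv:1402.6576.
\bibitem{vH} R.~van Handel, The Borell--Ehrhard game, \emph{Probab. Theory Related Fields} 170 (2018), 555--585.
\end{thebibliography}

\end{document}
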